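# A short proof that multiplication of weak equivalence classes is discontinuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernshteyn proved that multiplication of free weak equivalence classes of measure-preserving actions is discontinuous for every Zariski dense subgroup of $\mathrm{SL}_d(\mathbb Z)$. We prove his theorem in about a page, using the same expansion theorem of Bourgain and Varjú but no quasirandomness and no estimates. We then give a variant that also dispenses with the Bourgain–Varjú theorem and applies to more groups.

## 1. Introduction

Let $\Gamma$ be a countably infinite group. An *action* is a measure-preserving action of $\Gamma$ on a standard probability space. For an action $\alpha$ on $(X,\mu)$, a finite set $S\subseteq\Gamma$ and $k\ge1$, let $C_{S,k}(\alpha)$ be the closure of the set of vectors
$$\big(\mu(A_i\cap s^{-1}A_j)\big)_{s\in S,\ i,j\le k},$$
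where $(A_1,\dots,A_k)$ ranges over the measurable partitions of $X$. The family of all these compact sets is the *weak equivalence class* $[\alpha]$. Convergence $[\alpha_n]\to[\alpha]$ means that $C_{S,k}(\alpha_n)\to C_{S,k}(\alpha)$ in the Hausdorff metric for all $S$ and $k$.

The classes of essentially free actions form a compact metrizable space $\mathcal{FW}_\Gamma$ (Abért and Elek [AE]; see [BK, Theorem 10.1 and Corollary 10.7]). It is a semigroup under $[\alpha]\times[\beta]=[\alpha\times\beta]$.

Burton and Kechris asked whether multiplication of weak equivalence classes is continuous [BK, Problem 10.36]. Burton, Kechris and Tamuz proved that it is when $\Gamma$ is amenable [BK, Theorem 10.37]. Bernshteyn gave the negative answer.

**Theorem 1** (Bernshteyn [B, Theorem 1.2]). *Let $d\ge2$ and let $\Gamma\le \mathrm{SL}_d(\mathbb Z)$ be Zariski dense in $\mathrm{SL}_d(\mathbb R)$.*

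1. *The map $\mathfrak a\mapsto\mathfrak a\times\mathfrak a$ is discontinuous on $\mathcal{FW}_\Gamma$.*
2. *For some $\mathfrak b\in\mathcal{FW}_\Gamma$, the map $\mathfrak a\mapsto\mathfrak a\times\mathfrak b$ is discontinuous on $\mathcal{FW}_\Gamma$.*

The only earlier proof I know is the original one. It characterizes continuity by uniform approximability by step functions, and then bounds from below the number of steps needed to approximate an invariant function. The lower bound combines the Bourgain–Varjú theorem, a Frobenius-type bound on the dimensions of representations of $\mathrm{SL}_d(\mathbb Z/q\mathbb Z)$, and Gowers's convolution inequality for quasirandom groups.

### What is new

**Sections 2 and 3 are a complete proof of Theorem 1.** The step function criterion, the representation theory, the convolution inequality and the approximation estimates are all removed, and no outside result is added in their place.

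The idea is to consider products of *different* terms of a convergent sequence $[\alpha_n]\to[\alpha]$. If these products expand uniformly, then so does $\alpha\times\alpha$, because we can pass to the limit in one factor at a time. But each square $\alpha_n\times\alpha_n$ may have an invariant set of measure $1/2$.

**Section 4 is an independent substitute for Section 3 that avoids the Bourgain–Varjú theorem.** It uses ping-pong and textbook results, chiefly property (T) for $\mathrm{SL}_3(\mathbb Z)$. It proves the following extension.

**Theorem 2.** *Both conclusions of Theorem 1 hold for every discrete Zariski dense subgroup of $\mathrm{SL}_d(\mathbb R)$, $d\ge2$.*

The actions in Section 3 and their invariant sets are Bernshteyn's. The rectangle computation in Lemma 3(b) is standard and also appears in [B]. The contrast between diagonal and off-diagonal products is borrowed from Junge and Pisier's work on tensor products of operator algebras [JP].

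## 2. A criterion for discontinuity

Fix $\varepsilon>0$ and a finite set $S\subseteq\Gamma$ containing the identity. Call an action on $(X,\mu)$ *expanding* if
$$\sum_{s\in S}\mu(A\setminus s^{-1}A)\ \ge\ \varepsilon\,\mu(A)\big(1-\mu(A)\big)\tag{E}$$
for every measurable $A\subseteq X$. Call it *split* if some set of measure $1/2$ is invariant under every $s\in S$.

Both sides of (E) are continuous in $A$ for the pseudometric $\mu(A\triangle A')$. It therefore suffices to check (E) on a dense family of sets. Factors of expanding actions are clearly expanding.

**Lemma 3.** *Suppose that $[\alpha_n]\to[\alpha]$.*

*(a) If every $\alpha_n$ is split, then $\alpha$ is not expanding.*

*(b) If $\beta$ is an action and $\alpha_n\times\beta$ is expanding for all large $n$, then $\alpha\times\beta$ is expanding.*

*Proof.* Let $\alpha_n,\alpha,\beta$ act on $(X_n,\mu_n)$, $(X,\mu)$, $(Y,\nu)$.

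(a) By the definition of convergence, there are sets $A_n\subseteq X$ with $\mu(A_n)\to1/2$ and $\mu(A_n\setminus s^{-1}A_n)\to0$ for all $s\in S$. They violate (E) for large $n$.

(b) It suffices to check (E) for sets $R=\bigcup_{i\le k}A_i\times B_i$, where $(A_i)$ is a partition of $X$, since these sets are dense. For $s\in S$,
$$(\mu\times\nu)(R\cap s^{-1}R)=\sum_{i,j}\mu(A_i\cap s^{-1}A_j)\,\nu(B_i\cap s^{-1}B_j).$$
Choose partitions $(A^n_i)$ of $X_n$ with $\mu_n(A^n_i\cap s^{-1}A^n_j)\to\mu(A_i\cap s^{-1}A_j)$ for all $s,i,j$, and put $R_n=\bigcup_iA_i^n\times B_i$. The same formula for $R_n$ gives
$$(\mu_n\times\nu)(R_n\cap s^{-1}R_n)\to(\mu\times\nu)(R\cap s^{-1}R)\qquad(s\in S).$$
This includes $s=1$, so (E) passes from $R_n$ to $R$. ∎

**Proposition 4.** *Let $\alpha_1,\alpha_2,\dots$ be free actions. Suppose that every product $\alpha_1\times\dots\times\alpha_m$ is expanding and every square $\alpha_n\times\alpha_n$ is split. Then both conclusions of Theorem 1 hold for $\Gamma$, with $\mathfrak b$ the class of $\beta=\prod_{m\ge 1}\alpha_m$.*

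*Proof.* By compactness, $[\alpha_n]\to[\alpha]\in\mathcal{FW}_\Gamma$ along a subsequence. All limits below are taken along it.

Fix $m$. For $n>m$, the action $\alpha_n\times(\alpha_1\times\dots\times\alpha_m)$ is a factor of $\alpha_1\times\dots\times\alpha_n$, so it is expanding. By Lemma 3(b), $\alpha\times\alpha_1\times\dots\times\alpha_m$ is expanding. Sets that depend on finitely many coordinates are dense, so **$\alpha\times\beta$ is expanding**.

Its factors $\alpha_n\times\alpha$ are then expanding too. By Lemma 3(b) again, **$\alpha\times\alpha$ is expanding**.

On the other hand, $\alpha_n\times\alpha_n$ is split, and hence so is its extension $\alpha_n\times\beta$. By Lemma 3(a),
$$[\alpha_n\times\alpha_n]\not\to[\alpha\times\alpha]\qquad\text{and}\qquad[\alpha_n\times\beta]\not\to[\alpha\times\beta].\qquad∎$$

## 3. Proof of Theorem 1

By Tits [T, Theorem 3], $\Gamma$ has a finitely generated Zariski dense subgroup. Let $S\ni1$ be a finite symmetric generating set of this subgroup. As in [B], we use the following result.

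> **Bourgain–Varjú** [BV, Theorem 1]. Let $S\subseteq\mathrm{SL}_d(\mathbb Z)$ be a finite symmetric set generating a Zariski dense subgroup. There are $\varepsilon>0$ and $q_0\geq1$ such that $\sum_{s\in S}|A\setminus s^{-1}A|\ge\varepsilon|A|$ whenever $q$ is coprime to $q_0$ and $A\subseteq\mathrm{SL}_d(\mathbb Z/q\mathbb Z)$ contains at most half of the group.

Both sides of (E) are unchanged when $A$ is replaced by its complement. So the left translation action of $\Gamma$ on $\mathrm{SL}_d(\mathbb Z/q\mathbb Z)$ is expanding for every such $q$.

Let $p_1,p_2,\dots$ be the primes not dividing $q_0$. Let $\alpha_n$ be the left translation action of $\Gamma$ on the compact $p_n$-adic group $\mathrm{SL}_d(\mathbb Z_{p_n})$, with Haar measure. It is free because $\Gamma$ embeds in this group.

*The product $\alpha_1\times\dots\times\alpha_m$ is expanding.* By the Chinese remainder theorem, each clopen subset of $\prod_{n\le m}\mathrm{SL}_d(\mathbb Z_{p_n})$ is the preimage of a subset of $\mathrm{SL}_d(\mathbb Z/q\mathbb Z)$, where $q$ is a power of $p_1\cdots p_m$. So clopen sets satisfy (E), and they are dense.

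*The square $\alpha_n\times\alpha_n$ is split.* Write $p=p_n$. The order of $\mathrm{SL}_d(\mathbb Z/p\mathbb Z)$ is divisible by $p(p^2-1)$, so it is even. Let $Z$ consist of exactly half of its elements. The set $\{(x,y):x^{-1}y\bmod p\in Z\}$ is invariant and has measure $1/2$.

Proposition 4 now gives both parts of Theorem 1. ∎

## 4. Doing without the Bourgain–Varjú theorem

Nothing from Section 3 is used here. Splitting requires invariance only under $S$, so we can build the actions for Proposition 4 from a well-placed subgroup.

### 4.1. Co-induction

**Proposition 5.** *Let $\Gamma$ be a countable group. Suppose that a subgroup $H\le\Gamma$ admits a surjective homomorphism $\pi\colon H\to\mathrm{SL}_3(\mathbb Z)$, and that $H\cap gHg^{-1}$ is amenable for all $g\in\Gamma\setminus H$. Then both conclusions of Theorem 1 hold for $\Gamma$.*

*Proof.* Choose a finite set $S\subseteq H$, containing $1$, whose image generates $\mathrm{SL}_3(\mathbb Z)$. Two classical facts (see [BHV, Chapter 1 and Appendices F, G]) give $\kappa>0$ such that
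$$\sum_{s\in S}\|sf-f\|^2\ge\kappa\|f\|^2\tag{G}$$
for every vector $f$ in every unitary representation of $H$ of either of the following kinds.

* (i) It factors through $\pi$ and has no nonzero invariant vectors. Here (G) is Kazhdan's property (T) for $\mathrm{SL}_3(\mathbb Z)$.
* (ii) It is induced from an amenable subgroup. Such a representation is weakly contained in $\ell^2(H)$, and $\ell^2(H)$ satisfies (G) because $\langle S\rangle$ is nonamenable.

Inequality (G) then holds in direct sums of such representations as well.

Put $G_q=\mathrm{SL}_3(\mathbb Z/q\mathbb Z)$. Let $o\in\Gamma/H$ be the trivial coset, and choose coset representatives $r_i$, $i\in\Gamma/H$, with $r_o=1$. Let $\sigma_q$ be the action on
$$G_q^{\Gamma/H}\times[0,1]^\Gamma$$
that is the Bernoulli shift on the second factor and the co-induced action
$$(\gamma x)_{\gamma i}=\pi(r_{\gamma i}^{-1}\gamma r_i)\,x_i$$
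on the first. The Bernoulli factor makes $\sigma_q$ free. Note that $(hx)_o=\pi(h)x_o$ for $h\in H$.

We show that $\sigma_q$ is expanding by the usual argument for generalized Bernoulli shifts (compare [KT]). Its coordinates are indexed by $I=(\Gamma/H)\sqcup\Gamma$. The space $L^2_0$ of mean zero functions is the orthogonal sum of spaces $\mathcal H_D$, over nonempty finite $D\subseteq I$. Here $\mathcal H_D$ is the closed span of the products $\prod_{i\in D}f_i(x_i)$ in which every $f_i$ has mean zero. We have $\gamma\mathcal H_D=\mathcal H_{\gamma D}$.

The summand $\mathcal H_{\{o\}}=L^2_0(G_q)$ is of kind (i), since $\mathrm{SL}_3(\mathbb Z)\to G_q$ is onto. Any other $D$ contains some $i\ne o$, whose stabilizer in $H$ is amenable by hypothesis. The stabilizer of $D$ in $H$ has a finite index subgroup fixing $i$, so it too is amenable. The sum of the spaces $\mathcal H_{D'}$ over the $H$-orbit of $D$ is therefore of kind (ii).

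Thus (G) holds on $L^2_0$. Taking $f=1_A-\mu(A)$ gives (E) with $\varepsilon=\kappa/2$, for every $q$.

Let $p_n$ be the $n$th prime and put $\alpha_n=\sigma_{p_n}$. The Chinese remainder theorem and the measure isomorphism $[0,1]^m\cong[0,1]$ give $\alpha_1\times\dots\times\alpha_m\cong\sigma_{p_1\cdots p_m}$, which is expanding. The group $G_{p_n}$ has even order. If $Z$ consists of half of its elements, the $H$-invariant set $\{(x,y):x_o^{-1}y_o\in Z\}$ shows that $\alpha_n\times\alpha_n$ is split. Apply Proposition 4. ∎

### 4.2. Finding the subgroup

We use ping-pong as in [T, Be], with the attracting points in general position. Let $\mathcal B$ be the variety of complete flags $x=(x_1\subset\dots\subset x_d=\mathbb R^d)$. It is compact and irreducible. Fix a Riemannian metric on it. We recall some linear algebra.

**Generic triples.** Flags $x,y$ are *transverse* if $x_i\cap y_{d-i}=0$ for $0<i<d$. Call $(x,y,z)$ *generic* if $x,y$ are transverse and the $d$ lines $x_i\cap y_{d+1-i}$, together with $z_1$, form a projective frame. This is a nonempty Zariski open condition. The group $\mathrm{PGL}_d(\mathbb R)$ acts simply transitively on projective frames. Hence, if triples $\tau_n$ and $g_n\tau_n$ both converge to generic triples, then $g_n$ converges in $\mathrm{PGL}_d(\mathbb R)$.

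**Loxodromic elements.** An element $a$ is *loxodromic* if its eigenvalues satisfy $|\lambda_1|>\dots>|\lambda_d|$. Its eigenlines, in this order, define a flag $a^+$, and we put $a^-=(a^{-1})^+$. The flags transverse to $a^-$ form an affine chart centred at $a^+$, in which $a$ is linear with eigenvalues $\lambda_j/\lambda_i$, $j>i$. So on compact subsets of this chart, $a^n\to a^+$ uniformly, with Lipschitz constants tending to $0$.

Conversely, if $w$ fixes a flag $x$ and has Lipschitz constant less than $1$ near $x$, then $w$ is loxodromic and $w^+=x$. Indeed, $w$ is triangular in a basis adapted to $x$, and the eigenvalues of its derivative at $x$ are the ratios $\lambda_j/\lambda_i$, $j>i$, of its diagonal entries.

We also use the classical theorem that *every Zariski dense subgroup of $\mathrm{SL}_d(\mathbb R)$ contains a loxodromic element* (Goldsheid and Margulis [GM]; see Prasad [P] or the chapter "Loxodromic elements" of [BQ]).

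**Lemma 6.** *Let $\Delta$ be the image in $\mathrm{PGL}_d(\mathbb R)$ of a discrete Zariski dense subgroup of $\mathrm{SL}_d(\mathbb R)$. Then $\Delta$ has a free subgroup $F$ of rank $6$ such that $F\cap g^{-1}Fg$ is abelian for all $g\in\Delta\setminus F$.*

*Proof.* The group $\Delta$ is discrete. Fix a loxodromic $a\in\Delta$, and let $\Sigma$ consist of six letters and their formal inverses.

*Step 1: points in general position.* Every $\Delta$-orbit in $\mathcal B$ is Zariski dense. So it contains a flag transverse to both $a^+$ and $a^-$, and its closure contains $a^+$ and $a^-$. Consequently $\Lambda=\overline{\Delta a^+}$ contains $a^-$, and every orbit in $\Lambda$ is dense in $\Lambda$.

Finitely many translates of any nonempty open subset of $\Lambda$ cover $\Lambda$. Since $\mathcal B$ is irreducible, every such subset is Zariski dense. Hence proper Zariski closed subsets of $\mathcal B^\Sigma$ meet $\Lambda^\Sigma$ in nowhere dense sets. By Baire's theorem there are points $\xi_s\in\Lambda$, $s\in\Sigma$, such that

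* $(\xi_r,\xi_s,\xi_t)$ is generic whenever $r,s,t$ are distinct, and
* $g\xi_s\ne\xi_t$ for all $s,t\in\Sigma$ and $g\in\Delta\setminus\{1\}$.

*Step 2: small balls.* Let $U_s$ be the closed ball of radius $\rho$ about $\xi_s$. Call a triple *spread* if it lies in $U_r\times U_s\times U_t$ for some distinct $r,s,t$. For small $\rho$, flags in different balls are transverse, and
$$\text{no } g\in\Delta\setminus\{1\}\text{ maps a spread triple to a spread triple.}\tag{$*$}$$
Suppose instead that $(*)$ fails for a sequence of radii tending to $0$. Along a subsequence we get $g_n\ne1$ and $\tau_n$ with $\tau_n\to\tau$ and $g_n\tau_n\to\tau'$, where $\tau,\tau'$ are generic triples of centres. Then $g_n$ converges, so by discreteness it eventually equals some $g\neq1$. But $g\tau=\tau'$ contradicts Step 1. Fix a sufficiently small $\rho$.

*Step 3: ping-pong.* For each of the six letters $s$, choose $g,h\in\Delta$ with $ga^+\in\operatorname{int}U_s$ and $ha^-\in\operatorname{int}U_{s^{-1}}$. Interpret $s$ as the element $ga^nh^{-1}$. For large $n$, every $s\in\Sigma$ maps each $U_t$ with $t\ne s^{-1}$ into $\operatorname{int}U_s$, with Lipschitz constant at most $1/2$.

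A cyclically reduced word $v$ with first letter $t$ therefore contracts $U_t$ into its interior. So $v$ is loxodromic and $v^+\in U_t$. Any nonempty reduced word $w$ can be written without cancellation as $uvu^{-1}$, with $v$ cyclically reduced. Hence $w$ is loxodromic, and $w^+=uv^+$ lies in the ball indexed by the first letter of $w$. In particular, the six elements freely generate a subgroup $F$.

*Step 4: intersections.* Let $v,w\in F$ be noncommuting, and put $\tau=(v^+,v^-,w^+)$. The forward endpoints of $v,v^{-1},w$ in the Cayley tree of $F$ are distinct. Let $f\in F$ move the centre of the tripod they span to the identity. Then $fvf^{-1}$, $fv^{-1}f^{-1}$ and $fwf^{-1}$ begin with three different letters, so $f\tau$ is spread.

Suppose that $g\in\Delta$ and that $gvg^{-1}$ and $gwg^{-1}$ also lie in $F$. The same argument gives $f'\in F$ such that $f'g\tau$ is spread. By $(*)$ we have $f'gf^{-1}=1$, so $g\in F$. ∎

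*Proof of Theorem 2.* Let $H\le\Gamma$ be the preimage of the group $F$ of Lemma 6. It surjects onto $\mathrm{SL}_3(\mathbb Z)$, which is generated by six elementary matrices. For $g\notin H$, the group $H\cap gHg^{-1}$ is abelian modulo scalars, hence amenable. Apply Proposition 5. ∎

Since $\mathrm{SL}_d(\mathbb Z)$ is discrete, this proves Theorem 1 a second time.

**Remark.** Proposition 5 also applies to every countable acylindrically hyperbolic group. Such a group has a subgroup $H\cong F_6\times K$, with $K$ finite, such that $H\cap gHg^{-1}$ is finite for all $g\notin H$ ([O, Theorem 1.2] and [DGO, Theorem 6.14 and Proposition 4.33]). Bernshteyn's question whether multiplication is discontinuous for every nonamenable group is not settled here.
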